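\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\psd{\mathrm{Psd}}
\def\sat{\mathrm{Sat}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\m{\mathfrak{m}}
\def\dv{\operatorname{div}}

\begin{document}

\title{Saturation up to a uniform denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a finitely generated preordering on a real affine surface, and suppose that some non-constant polynomial is bounded on its semialgebraic set $K$. We prove that one polynomial $h\ne0$ multiplies every polynomial nonnegative on $K$, of any degree, into $T$. Nothing is assumed about the singularities of the surface or about the generators of $T$. For compact Zariski dense $K$, such an $h$ exists if and only if the dimension is at most two. Such an $h$ also exists for every finitely generated preordering of $\R[[x,y]]$.
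\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a domain containing $\R$. A \textbf{preordering} of $A$ is a subset $T$ with $T+T\subseteq T$, $TT\subseteq T$ and $a^2\in T$ for all $a\in A$. The smallest one is the set $\Sigma A^2$ of sums of squares. The \textbf{saturation} $\sat(T)$ consists of the elements that are nonnegative at all orderings of $A$ containing $T$, and $T$ is \textbf{saturated} if $T=\sat(T)$. We call $h\in A$ a \textbf{uniform denominator} for $T$ if
\[
h\ne0\quad\text{and}\quad h\cdot\sat(T)\subseteq T .
\]
In this case $h\in T$, so $h^2$ is a uniform denominator as well.

Our main case is the coordinate ring $A=\R[V]$ of an affine variety $V$ over $\R$. Varieties are reduced and irreducible. A finite set $S=\{g_1,\dots,g_s\}$ of non-zero elements of $\R[V]$ generates a preordering $T_S$ and defines the set $K_S=\{p\in V(\R): g_i(p)\ge0 \text{ for all } i\}$. By the Transfer Principle, $\sat(T_S)$ is the set $\psd(K_S)$ of polynomials nonnegative on $K_S$. Artin's solution of Hilbert's 17th problem gives, for each $f\in\psd(K_S)$, some $h\neq0$ with $hf\in T_S$. Saturation means that $h=1$ will do. We ask when $h$ can be chosen independently of $f$.

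Saturation is impossible if $\dim K_S\ge3$ \cite{S1}. The basic positive result in dimension two is due to Scheiderer \cite[Cor.~3.3]{S3}. For $S\subseteq\R[x,y]$, call a point of $\C^2$ \textbf{bad} if the gradients of those $g_i$ that vanish there are linearly dependent.

\begin{thm}\label{old}
Suppose that $S\subseteq\R[x,y]$ consists of irreducible polynomials, that $K_S$ is compact, and that no real point is bad. Then $T_S$ is saturated.
\end{thm}

Cimpri\v c, Kuhlmann and Marshall \cite{CKM} extended this to certain tangencies and asked what happens for an arbitrary finitely generated preordering of $\R[[x,y]]$. They also observed that saturation fails already at the cusp $x^3-y^2\ge0$. The lists in \cite{F} and \cite{S4} show that it holds for very few singularities. In the non-compact case, saturation is known for special sets, such as the strip \cite{M}, half-strips \cite{NP} and the circular cylinder \cite{SW}. Each of these carries a non-constant bounded polynomial.

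The known results with denominators are not uniform in $f$. If $f$ is a nonnegative ternary form, then $(x^2+y^2+z^2)^Nf$ is a sum of squares for large $N$ (\cite{R1} for definite $f$, \cite{S3} in general). But $N$ depends on $f$, and Reznick \cite{R2} proved that $\Sigma\R[x,y]^2$ has no uniform denominator. The multipliers of bounded degree constructed on curves in \cite{BSV} also depend on $f$.

The main result of this paper, Theorem \ref{main}, says that on a surface a uniform denominator exists as soon as one non-constant polynomial is bounded on $K_S$. It covers all compact sets and all subsets of strips, as well as sets such as $\{x\ge0,\ y\ge0,\ xy\le1\}$. The surface and the boundary curves may be arbitrarily singular, the generators are arbitrary, and the level curves of the bounded polynomial may have any genus. If one deletes the last hypothesis of Theorem \ref{old}, the conclusion survives up to a fixed factor whose only zeros in $K_S$ are bad points (Corollary \ref{plane}).

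Section 3 treats power series rings. Our results leave one class of non-compact sets undecided; it is described in the Concluding Remarks. We use \cite{BCR} for standard real algebraic geometry.

\section{Uniform denominators in dimension two}

We will prove the following two theorems.

\begin{thm}\label{main}
Let $V$ be an affine surface over $\R$ and let $S\subseteq\R[V]$ be finite. If some non-constant $t\in\R[V]$ is bounded on $K_S$, then $T_S$ has a uniform denominator.
\end{thm}

\begin{thm}\label{normal}
Let $V$ be a normal affine surface with $V(\R)$ compact. Then $\Sigma\R[V]^2$ has a uniform denominator which is positive at every non-singular point of $V(\R)$.
\end{thm}

Both come from one statement about families. Let $B$ be an affine variety, let $X\subseteq\P^N\times B$, $N\ge1$, be a closed non-singular surface with $X(\R)\neq\emptyset$, and let $\pi\colon X\to B$ be the projection. We call $\pi$ a \textbf{good family} if either
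\begin{enumerate}
\item[(a)] $B$ is a non-singular curve, and $\pi$ is surjective with geometrically connected fibres; or
\item[(b)] $B$ is a normal surface, and $\pi$ is birational;
\end{enumerate}
and if every one-dimensional fibre, with its reduced structure, is a normal crossing divisor with non-singular irreducible components. Put $I=\pi(X(\R))$ in case (a) and $I=B(\R)$ in case (b).

Fix a divisor $H$ with $\cO(1)\cong\cO(H)$. In this way sections of $\cO(n)$, in particular the coordinates $x_0,\dots,x_N$, become rational functions on $X$. For $0\ne f\in\R(X)$, let $\cL_f=\cO(-\lfloor\frac12\dv f\rfloor)$. Its sections are the rational functions $s$ with $v_D(s)\ge\lfloor v_D(f)/2\rfloor$ for all prime divisors $D$.

\begin{thm}\label{key}
Let $\pi\colon X\to B$ be a good family with $I$ compact. There are $d\ge0$ and $0\ne h\in H^0(X,\cO(2d))$ such that every non-zero sum of squares $f$ in the field $\R(X)$ has a representation
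\[
hf=\sum_{\alpha,\beta}G_{\alpha\beta}\,m_\alpha m_\beta ,\qquad m_\alpha\in H^0(X,\cL_f(d)),
\]
where $G$ is a symmetric matrix over $\R[B]$, positive definite on $I$. In case \textup{(b)}, $h$ can be taken to be a positive definite form in $\R[x_0,\dots,x_N]$.
\end{thm}

The proof of Theorem \ref{key} occupies Section \ref{proof}. Here we deduce Theorems \ref{main} and \ref{normal} from it. We use the matrix version of Schm\"udgen's theorem (combine \cite{Sm} and \cite{SH}):

\smallskip\noindent
$(*)$ \emph{Let $T$ be a finitely generated preordering of $\R[B]$ defining a compact set $I$. A symmetric matrix over $\R[B]$ that is positive definite on $I$ is a finite sum of matrices $\gamma\,ww^{\top}$, where $w$ is a vector over $\R[B]$ and $\gamma$ is a product of distinct generators of $T$.}
\smallskip

The next lemma reduces preorderings to sums of squares.

\begin{lem}\label{red}
Let the domain $A$ be a finitely generated $\R$-algebra or a complete noetherian local $\R$-algebra. Let $T$ be generated by non-zero elements $g_1,\dots,g_s$, and let $A_1\times\dots\times A_r$ be the normalization of
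\[
A'=A[z_1,\dots,z_s]/(z_1^2-g_1,\dots,z_s^2-g_s).
\]
Suppose that $\Sigma A_j^2$ has a uniform denominator whenever the fraction field of $A_j$ is real. Then $T$ has a uniform denominator.
\end{lem}

\begin{proof}
If the fraction field of $A_j$ is not real, then $-e^2\in\Sigma A_j^2$ for some $e\neq0$. The identity $4e^2f=e^2(f+1)^2-e^2(f-1)^2$ shows that $e^2$ is a uniform denominator. So every $\Sigma A_j^2$ has one, say $h_j$.

Choose $0\ne c\in A$ with $c\prod A_j\subseteq A'$, and put $h'=c^2(h_1,\dots,h_r)$. If $f\in\sat(T)$, then $f\in\sat(\Sigma A_j^2)$ for all $j$, so $h'f\in\Sigma A'^2$. In particular $h'\in\Sigma A'^2$. Let $h\in A$ be the product of the $2^s$ conjugates of $h'$ under the sign changes of the $z_i$. It is non-zero because $h'$ is not a zero divisor, and $hf\in\Sigma A'^2$. Taking the coefficient of $1$ in the $A$-basis of square-free monomials in the $z_i$ gives $hf\in T$.
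\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{red} we may assume that $S=\emptyset$, that $A=\R[V]$ is normal with real fraction field, and that $t$ is bounded on $V(\R)$. Take a normal projective completion of $V$, resolve its singularities and the indeterminacy of $t$, and let $X$ be the part where $t\ne\infty$. Let $X\to B\to\mathbb A^1$ be the Stein factorization of $t$. After finitely many further blow-ups, $X\to B$ is a good family of type (a). The function $t$ is proper on $X$ and bounded on a dense subset of $X(\R)$, so $X(\R)$ and $I$ are compact. Also $\R[B]\subseteq A$, since $\R[B]$ is integral over $\R[t]$.

Let $d$ and $h$ be as in Theorem \ref{key}. Every prime divisor of $V$ occurs on $X$. Choose $0\ne c\in A$ with $\dv c\ge dH$ along these divisors. By normality, $c\,H^0(X,\cL_f(d))\subseteq A$ for every $0\ne f\in A$.

A compact semialgebraic subset of a non-singular affine curve is basic closed (see \cite[Th.~5.22]{S2}). So $I$ is defined by finitely many inequalities $\gamma_i\ge0$ with $\gamma_i\in\R[B]$. Each product $\gamma$ of distinct $\gamma_i$ is nonnegative on $X(\R)$, hence a sum of squares in $\R(X)$. Choose $0\ne e\in A$ with $e^2\gamma\in\Sigma A^2$ for all these products.

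Now let $0\neq f\in A$ be nonnegative on $V(\R)$. It is a sum of squares in $\R(X)$, so Theorem \ref{key} and $(*)$ give $c^2e^2hf\in\Sigma A^2$. The case $f=1$ shows that $c^2e^2h\in A$. This element is a uniform denominator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
If $V$ has no non-singular real point, Theorem \ref{main} suffices. Otherwise, resolution of singularities gives a good family $X\to V$ of type (b) which is the blow-up of an ideal $(x_0,\dots,x_N)\subseteq\R[V]$ vanishing only at singular points. Take $\cO(1)=\sum x_i\cO_X\subseteq\cO_X$. For $0\neq f\in\R[V]$ we have $H^0(X,\cL_f(d))\subseteq H^0(X,\cO_X)=\R[V]$. By $(*)$, the form $h$ of Theorem \ref{key} is a uniform denominator. It is positive at each real point where some $x_i$ is non-zero.
\end{proof}

This yields the promised extension of Theorem \ref{old}.

\begin{cor}\label{plane}
Let $S=\{g_1,\dots,g_s\}\subseteq\R[x,y]$ consist of non-constant polynomials with square-free product, and let $K_S$ be compact. Then $T_S$ has a uniform denominator which is positive on $K_S$ outside the finite set of bad points.
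\end{cor}

\begin{proof}
The $g_i$ are independent modulo squares, so the ring $A'$ of Lemma \ref{red} is a domain. By the Jacobian criterion it is singular only over bad points. These are singular points of the reduced curve $g_1\cdots g_s=0$, so there are finitely many. Since $A'$ is a complete intersection, it is normal. Take $h'\in A'$ from Theorem \ref{normal} and form the product of its conjugates, as in Lemma \ref{red}.
\end{proof}

Neither the restriction on the dimension nor the bounded polynomial can be dropped from Theorem \ref{main}. Recall that $T_S$ is \textbf{stable} if for each finite-dimensional subspace $U\subseteq\R[V]$ there is a finite-dimensional subspace $W$ such that all elements of $T_S\cap U$ can be represented using only squares of elements of $W$. The following argument adapts those of \cite{S1} and \cite{R2}.

\begin{prop}\label{no}
Let $K_S$ be Zariski dense in $V$. Then $T_S$ has no uniform denominator if $\dim V\ge3$, or if $\dim V=2$ and $T_S$ is stable.
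\end{prop}

\begin{proof}
Suppose $h$ is one. Choose a non-singular point $p\in K_S$ at which $h$ and all $g_i$ are positive, and local parameters $u_1,u_2,\ldots\in\R[V]$ at $p$. Near $p$, the functions $h$ and $g_i$ are squares of analytic units. Let $M$ be Motzkin's ternary sextic, which is nonnegative but not a sum of squares.

If $\dim V\ge3$, then $M(u_1,u_2,u_3)$ is a sum of squares of analytic germs. Taking initial forms gives a contradiction.

In the stable case there is a finite-dimensional space $W$ of analytic germs such that, for every $\epsilon>0$,
\[
M(u_1,u_2,\epsilon)=\sum_{j=1}^{\dim W}w_{j,\epsilon}^2,\qquad w_{j,\epsilon}\in W .
\]
The functions $\epsilon^{-3}w_{j,\epsilon}(\epsilon u_1,\epsilon u_2)$ have sum of squares $M(u_1,u_2,1)$, so they are uniformly bounded on the unit disc for small $\epsilon$. Expand them using a basis of $W$ whose initial forms are linearly independent. Along some sequence $\epsilon\to0$ they converge to linear combinations of these initial forms. So $M(u_1,u_2,1)$ is a sum of squares of polynomials, a contradiction.
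\end{proof}

\begin{cor}\label{iff}
\begin{enumerate}
\item Let $K_S$ be compact and Zariski dense in $V$. Then $T_S$ has a uniform denominator if and only if $\dim V\le2$.
\item Let $K_S\subseteq\R^2$ be convex with non-empty interior. Then $T_S$ has a uniform denominator if and only if $K_S$ lies between two parallel lines.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Dimension $0$ is trivial, and dimensions $\ge2$ are covered above. For a curve $V$, apply Theorem \ref{main} to $V\times\mathbb A^1$ and $S\cup\{t(1-t)\}$. Then give $t$ a value in $(0,1)$ at which $h$ does not vanish identically.

(2) If $K_S$ lies in a strip, apply Theorem \ref{main}. Otherwise $K_S$ contains a half-line. In suitable linear coordinates it is invariant under upward translations, and $x$ is unbounded above on it. Being semialgebraic, it then contains a set $\{x\ge c,\ y\ge x^k\}$ with $k\geq1$. Give $x$ and $y$ the weights $1$ and $k$. The leading forms of elements of $T_S$ are nonnegative on $\{x>0,\ y>x^k\}$, so they cannot cancel in a sum. Hence $T_S$ is stable.
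\end{proof}

\section{Applications to power series rings and to optimization}

Theorem \ref{main} has a local counterpart with no geometric hypothesis. For $A=\R[[x,y]]$ it concerns exactly the preorderings in the general question of \cite[Section 5]{CKM}.

\begin{cor}\label{local}
Let $A$ be a two-dimensional complete noetherian local $\R$-algebra which is a domain with residue field $\R$. Every finitely generated preordering of $A$ has a uniform denominator.
\end{cor}

\begin{proof}
By Lemma \ref{red} we may assume that $A$ is normal with real fraction field and that $T=\Sigma A^2$. The residue field is still $\R$, by Hensel's lemma. Isolated singularities are algebraizable \cite[Th.~3.8]{Ar}. So $A$ is the completed local ring at the origin of a surface $V\subseteq\mathbb A^n$. Let $\m$ be the maximal ideal of $A$, put $\rho=\sum x_i^2$ and $S=\{1-\rho\}$, and let $h$ be a uniform denominator for $T_S$. Since $1-\rho$ is a square in $A$, we have $T_S\subseteq\Sigma A^2$.

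Let $f\in\sat(\Sigma A^2)$ and $k\ge1$. Choose $f_k\in\R[V]$ with $f_k-f\in\m^{2k+1}$. Then $\rho^k+f_k-f$ is a quadratic form in the monomials of degree $k$ whose matrix is positive definite modulo $\m$. It is therefore a sum of squares in $A$, and $f_k+\rho^k\in\sat(\Sigma A^2)$. By curve selection, $f_k+\rho^k\ge0$ on $V(\R)$ near the origin. Hence $f_k+c\rho^k\ge0$ on $K_S$ for large $c\in\R$, and so $hf\in\Sigma A^2+\m^{2k}$.

There is an integer $p$ such that every sum of squares in $A$ is a sum of $p$ squares (\cite{FRS}; see also the introduction of \cite{F}). Thus the equation $hf=y_1^2+\dots+y_p^2$ is solvable modulo every power of $\m$. By the strong approximation theorem for complete local rings \cite{PP}, it is solvable in $A$.
\end{proof}

Now let $K_S$ be as in Theorem \ref{main}, and suppose that each non-empty open subset of $K_S$ is Zariski dense in $V$. In the plane this means that $K_S$ is the closure of its interior. Then $h>0$ on a dense subset of $K_S$, so
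\[
\psd(K_S)=\{f\in\R[V]: hf\in T_S\}.
\]
Consequently, whenever the infimum is finite,
\[
\inf_{K_S}f=\max\{\lambda\in\R: h(f-\lambda)\in T_S\}.
\]
With a bound on the degrees of the squares, the right-hand side is a semidefinite program. So one hierarchy of such programs, depending only on $S$, reaches the exact optimum after finitely many steps for every objective $f$. No constraint qualification is needed, and the infimum need not be attained.

\section{Proof of Theorem \ref{key}}\label{proof}

We first construct denominators on the fibres of $\pi$ (Claims 1--4). Then we prove a vanishing statement that is uniform in $f$ (Claims 5--7). Finally we lift representations from the fibres and glue them along $I$. The use of trace forms of real fibred maps in Claim 1 follows \cite{KS} and \cite{HK}. Claim 5 is the usual extension of quadratic spaces over a regular surface; compare \cite{CS}. Gluing over a compact base is the strategy of Marshall's proof for the strip \cite{M}.

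Put $A=\R[B]$. For a closed point $b\in B$, let $E_b$ be the reduced fibre over $b$.

Let $E\subseteq\P^N$ be a reduced closed subscheme over $\R$. A \textbf{psd tensor} on a vector bundle $\cB$ over $E$ is a symmetric section $\Phi$ of $\cB\otimes\cB$ which is positive semidefinite at all real points. A section $q\in H^0(E,\cO(2m))$ is a \textbf{multiplier} on $E$ if, for all $\cB$ and all psd tensors $\Phi$,
\[
q\Phi=\sum_j\tau_j\otimes\tau_j\quad\text{with }\tau_j\in H^0(E,\cB(m)).
\]
A sum of multipliers of the same degree is a multiplier. So is the product of a multiplier with a nonnegative section $w$ of $\cO(2m')$, as one sees by considering $w\Phi$. A tuple $(a_k)$ in $H^0(X,\cO(m))$ is \textbf{adapted} to $b\in I$ if the $a_k$ have no common zero on $E_b$, real or complex, and $\sum a_k^2$ is a multiplier on $E_b$.

\smallskip

Let $C$ be a non-singular irreducible projective curve with a real point. An \textbf{Ahlfors datum} on $C$ is a triple $(v_1,v_2,\varphi)$ of the following kind. The functions $v_1,v_2\in\R(C)$ are not both zero. Put $z=\sqrt{v_1^2+v_2^2}$ and let $C'\to C$ be the covering, of degree one or two, with function field $\R(C)(z)$. Then $\varphi\colon C'\to\P^1$ is a non-constant morphism which is \textbf{real fibred}, that is, all preimages of real points are real.

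The \textbf{divisor} $Y$ of the datum is the push-forward to $C$ of the sum of the ramification divisor of $\varphi$ and the pole divisors of $v_1/z$ and $v_2/z$. It has no real points. Indeed, the points of $C'$ over $C(\R)$ are real, a real fibred map is unramified at real points, and $|v_i/z|\le1$ on $C'(\R)$.

\smallskip

\textbf{Claim 1.} \emph{If $Y$ is the divisor of an Ahlfors datum, every psd tensor on a vector bundle $\cB$ over $C$ has the form $\sum\tau_j\otimes\tau_j$ with $\tau_j\in H^0(C,\cB(Y))$.}

Let $\cB'$ be the pull-back of $\cB$ to $C'$, and regard the tensor $\Phi$ as a bilinear form on the dual $\cB'^*$. Its trace is a bilinear form on $\varphi_*\cB'^*$. At a real point $x$, this form is the orthogonal sum of the forms $\Phi(p)$, $p\in\varphi^{-1}(x)$, so it is positive semidefinite.

Split $\varphi_*\cB'^*$ into line bundles. A positive semidefinite matrix over $\R[x]$ has the form $Q^\top Q$ \cite{CLR}, and its diagonal entries bound the degrees of the columns of $Q$. So the trace form is a sum of squares of global sections of $(\varphi_*\cB'^*)^*$. The trace pairing identifies these with sections $\tau_j$ of $\cB'$ whose poles are bounded by the ramification divisor. Restricting to the summand belonging to $p$ gives $\Phi(p)=\sum\tau_j(p)\otimes\tau_j(p)$ for all real $p$. Hence $\Phi=\sum\tau_j\otimes\tau_j$.

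If $C'=C$ we are done. Otherwise write $\tau_j=\tau_j'+z\tau_j''$ with rational sections $\tau_j',\tau_j''$ of $\cB$. Then $\Phi$ is the sum of the tensor squares of the sections $\tau_j'$ and $v_i\tau_j''=(v_i/z)\,z\tau_j''$, $i=1,2$. Their poles are bounded by $Y$.

\smallskip

\textbf{Claim 2.} \emph{There are two Ahlfors data on $C$ with disjoint divisors, given by functions whose degrees are bounded in terms of the genus $g$ of $C$.}

It suffices to find one such datum whose divisor avoids a given finite, conjugation-invariant set $Z$ of non-real points.

If $C$ is dividing, that is, $C(\C)\setminus C(\R)$ is disconnected, take $(v_1,v_2)=(1,0)$. Otherwise the quotient of $C(\C)$ by conjugation is a non-orientable bordered surface. The double of its orientation covering is a dividing curve $C'$. The covering $C'\to C$ is unramified of degree two, and the points over $C(\R)$ are real; see \cite{AG}. Thus $\R(C')=\R(C)(\sqrt u)$, where $u\ge0$ and $\dv u=2D$. Fix $P\in C(\R)$. Multiplying $u$ by a square, we may assume that $D+gP\ge0$.

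By Witt's theorem \cite{W}, $u=v\bar v$ for some $v\in\C(C)$. Then $\dv v=D+L-\bar L$ for a divisor $L$ on $C(\C)$. Complete linear systems of degree $2g$ have no base points. So there are an effective divisor $L'$ of degree $2g$ avoiding $Z$, an integer $l$ and a function $w$ with $\dv w=L'-L-lP$. Replace $v$ by $vw/\bar w$, which has divisor $D+L'-\bar L'$, and write $v=v_1+iv_2$. The functions $v_1,v_2$ have bounded degree, and $v_1/z$, $v_2/z$ have no poles over $Z$.

In both cases $C'$ is dividing, of genus $g'$ say. By Ahlfors' theorem \cite{Ah} it has a real fibred map to $\P^1$ of degree at most $g'+1$. Compose this map with the real fibred function $\sum_{j=0}^{2g'}(x-j)^{-1}$. The pole divisor $D'$ of the composite is reduced, consists of real points and is very ample. Every nearby $\varphi\in H^0(C',\cO(D'))$ still defines a covering $C'(\R)\to\P^1(\R)$ with $\deg D'$ sheets, so it is real fibred. A general such $\varphi$ is unramified over $Z$.

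\smallskip

\textbf{Claim 3.} \emph{For each $b\in I$ there is a tuple of forms in $\R[x_0,\dots,x_N]$, without common zero in $\P^N$, which is adapted to $b$.}

If $E=E_b$ is a point, take $(x_0,\dots,x_N)$. Suppose that $E$ is a curve, and let $p\in E(\R)$. One or two components $C_\nu$ pass through $p$. Let $Y_\nu$ be the divisor of an Ahlfors datum on $C_\nu$, and let $\Delta_\nu$ be the sum of the nodes of $E$ on $C_\nu$ other than $p$. Choose a form $c$ with $c(p)\ne0$ which vanishes on all other components and on the divisors $Y_\nu+\Delta_\nu$.

Then $c^2$ is a multiplier on $E$. Indeed, by Claim 1, $c^2\Phi$ is on each $C_\nu$ a sum of tensor squares of regular sections vanishing on $\Delta_\nu$. If there are two components, take two lists of equal length. Their values at $p$ represent the same tensor, so they agree after applying a real orthogonal matrix to one list. The sections now glue, and they extend by zero to $E$.

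Choose finitely many such forms without common zero on $E(\R)$. Raise them to a common degree, and let $e$ be the sum of their squares ($e=0$ if $E(\R)=\emptyset$). It is a multiplier whose zero scheme in $E$ has no real point. Apply the real Nullstellensatz in each chart $x_i\ne0$ and clear denominators. For large $m$ we obtain forms $p_{ij}$ of degree $m$ and a form $w$ with
\[
\sum_i x_i^{2m}+\sum_{i,j}p_{ij}^2=we\quad\text{on }E .
\]
Since $w>0$ on $E(\R)$, this is a multiplier. So the tuple $(x_i^m,p_{ij})$ is adapted to $b$.

\smallskip

\textbf{Claim 4.} \emph{In case \textup{(a)}, consider a half-branch of $I$ at a point $b_0$. There is one tuple which is adapted to all points $b\ne b_0$ of the half-branch sufficiently close to $b_0$.}

The half-branch defines an ordering of $F=\R(B)$. Let $R$ be its real closure and $C$ the generic fibre of $\pi$. A first-order statement with parameters in $A$ holds over $R$ if and only if it holds at all $b\ne b_0$ on the half-branch close to $b_0$. For these $b$, the curve $E_b$ is non-singular and irreducible and has real points. Functions of bounded degree on it are quotients of forms of bounded degree, so Claim 2 for $E_b$ is a first-order statement. Hence $C_R$ has two Ahlfors data with disjoint divisors $Y_1,Y_2$.

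Let $U_n$ be the set of sums $w_1+w_2$, where $w_\nu\in H^0(C_R,\cO(2n)(-2Y_\nu))$ is strictly positive on $C(R)$. For large $n$ the set $U_n$ is non-empty, because $\cO(n)(-Y_\nu)$ is globally generated. It is also open in $H^0(C_R,\cO(2n))$, because $Y_1$ and $Y_2$ are disjoint and so addition is a surjective linear map. Fix $w\in U_n$. Then $w^2\in U_{2n}$.

Choose a finite Galois extension $F'\subseteq R(i)$ of $F$ which contains $i$ and over which $w$ is defined. Consider the sections $a\in H^0(C_{F'},\cO(2n))$ no two of whose conjugates $\gamma a$, $\gamma\in\mathrm{Gal}(F'/F)$, have a common zero. They form a non-empty Zariski open subset of this $F$-vector space, since the conjugates become independent variables after extending scalars to $F'$. Every positive element of $R$ exceeds a positive element of $F$. So we can choose such an $a$ close enough to $w$ that $a\bar a\in U_{2n}$. Write
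\[
\prod_{\gamma\in\mathrm{Gal}(F'/F(i))}\gamma a=a_1+ia_2,\qquad a_1,a_2\in H^0(C,\cO(m)).
\]
The remaining conjugates have product $a_1-ia_2$, so $a_1$ and $a_2$ have no common zero on $C$. After multiplication by a non-zero element of $A$, they are sections on $X$.

Now $a_1^2+a_2^2$ is the product of $a\bar a$ and a nonnegative section. It is therefore a sum $w_1'+w_2'$, where $w_\nu'$ is nonnegative and vanishes on twice the divisor $Y_\nu$ of an Ahlfors datum. This statement and the absence of common zeros transfer back to $E_b$ for $b$ close to $b_0$. There each $w_\nu'$ is a multiplier, by Claim 1 applied to the psd tensor $w_\nu'\Phi$ on $\cB(m)(-Y_\nu)$. So $(a_1,a_2)$ is the required tuple.

\smallskip

We can now fix finitely many tuples $a^{(1)},\dots,a^{(r)}$, of degrees $d_1,\dots,d_r$, such that one of them is adapted to any given $b\in I$. In case (a) this follows from Claims 3 and 4 and the compactness of $I$. In case (b) only finitely many fibres are curves, and we use only tuples from Claim 3. Put $q_j=\sum_k(a^{(j)}_k)^2$.

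From now on $f$ denotes a non-zero sum of squares in $\R(X)$.

\smallskip

\textbf{Claim 5.} \emph{There are a vector bundle $\cM$ on $X$ with a non-degenerate symmetric bilinear form $\langle\,,\rangle$, positive definite at real points, and a map $\lambda\colon\cM\to\cL_f$, surjective outside a finite set, such that $(\lambda\otimes\lambda)(\iota)=f$. Here $\iota\in H^0(\cM\otimes\cM)$ is the inverse form.}

Write $f=\langle\sigma,\sigma\rangle$ with $\sigma\in\R(X)^l$ and the standard form. Let $D$ be a prime divisor, with valuation ring $O$ and uniformizer $\varpi$. The vector $\sigma_D=\varpi^{-\lfloor v_D(f)/2\rfloor}\sigma$ has norm of value $0$ or $1$. We claim that it lies in a unimodular $O$-lattice $\Lambda_D$.

If $\sigma_D\in O^l$, which is so for almost all $D$, take $\Lambda_D=O^l$. Otherwise $\sigma_D=\varpi^{-k}v$ with $k>0$ and $v$ primitive in $O^l$. Put
\[
\Lambda_0=\{x\in O^l:\langle x,v\rangle\in\varpi^kO\},\qquad \Lambda_D=\Lambda_0+O\sigma_D .
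\]
The form is integral on $\Lambda_D$, and $\Lambda_0$ has colength $k$ in both $O^l$ and $\Lambda_D$. So $\Lambda_D$ is unimodular.

The lattices $\Lambda_D$ define a reflexive sheaf $\cM$, which is locally free because $X$ is a non-singular surface. The form is non-degenerate in codimension one, hence everywhere. By continuity it is positive definite at all real points. Put $\lambda=\langle\,\cdot\,,\sigma\rangle$. Each $\sigma_D$ is primitive in $\Lambda_D$, since its norm has value at most $1$. So $\lambda$ is surjective in codimension one. This proves the claim.

\smallskip

Define a subsheaf $\cI\subseteq\cL_f$ as follows. At a real point $p$, its stalk consists of the $s\in(\cL_f)_p$ for which $s^2/f$ is bounded near $p$ in $X(\R)$, where defined. At all other points $\cI$ equals $\cL_f$. The Cauchy--Schwarz inequality
\begin{equation}\label{cs}
\lambda(\tau)^2\le\langle\tau,\tau\rangle f
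\end{equation}
gives $\lambda(\cM)\subseteq\cI$. Hence $\cI$ is coherent, $\cL_f/\cI$ has finite support, and $f\in H^0(X,\cI^2)$. Products of sheaves are taken inside $\R(X)$.

For a closed point $b\in B$ with maximal ideal $\m_b$, put $X_b=X\times_B\operatorname{Spec}A_b$, where $A_b$ is the local ring. Let $\cN_b$ be the ideal sheaf of $E_b$, and let $k_b\geq1$ be minimal with $\cN_b^{k_b}\subseteq\m_b\cO_X$. Call $b$ \textbf{special} if its fibre is not smooth, in case (a), or is a curve, in case (b). There are finitely many special points, and $k_b=1$ at all others. The fibres have dimension at most one, so $H^1$ is right exact on coherent sheaves and higher cohomology vanishes.

\smallskip

\textbf{Claim 6.} \emph{There is $n_0$, independent of $f$ and $b$, such that}
\[
H^1(X_b,\cN_b^k\,\cI(n))=0\qquad(0\le k\le k_b,\ n\ge n_0).
\]

If $E_b$ is a point then $X_b$ is affine. Otherwise $\cN_b=\cO(-E_b)$. By right exactness and Nakayama's lemma, it suffices to prove the vanishing after restriction to the divisor $k_bE_b$. Add the components of this divisor one at a time. It then suffices to show that
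\[
H^1(C,\cI\otimes\cG)=0,\qquad \cG=\cO_C(nH-Z),
\]
for each component $C$ of $E_b$ and each divisor $0\le Z\le2k_bE_b$. The genus of $C$ and the numbers $C^2$ and $Z\cdot C$ are bounded independently of $b$.

Suppose that $C(\R)=\emptyset$. Then $\cI=\cL_f$ along $C$. We have $\cL_f^2\cong\cO(D)$, where $D=\dv f-2\lfloor\frac12\dv f\rfloor$ is effective and reduced. So $\deg(\cL_f|_C)\ge\frac12\min(0,C^2)$. This bound does not involve $f$, and the vanishing follows for $n$ large independently of $f$.

Suppose that $C(\R)\ne\emptyset$. The map $\cM\otimes\cG\to\cI\otimes\cG$ has cokernel of finite support, so it suffices to show that $H^1(C,\cM\otimes\cG)=0$. Since $\cM$ is self-dual, the dual of this space is $H^0(C,\cM\otimes\omega_C\otimes\cG^{-1})$. If $\tau$ is a non-zero element, then $\langle\tau,\tau\rangle$ is a non-zero section of $(\omega_C\otimes\cG^{-1})^2$, because the form is definite on the infinite set $C(\R)$. This is impossible once $\deg\cG>\deg\omega_C$.

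\smallskip

\textbf{Claim 7.} (i) \emph{If $\cF,\cG$ are coherent on $X_b$ and $H^1(\cF(-1))=H^1(\cG(-1))=0$, then $H^0(\cF)\otimes H^0(\cG)\to H^0(\cF\otimes\cG)$ is surjective.}

(ii) \emph{Let $c_1,\dots,c_l\in H^0(X,\cO(m))$ generate $\cJ(m)$, where $\cJ$ is an ideal sheaf. For $n$ large, independently of $f$ and $b$,}
\[
H^0(X_b,\cJ\cI(n+m))=\sum_kc_k\,H^0(X_b,\cI(n)).
\]

For (i), note that $\cF$ is $0$-regular on $\P^N$ over $A_b$, in the sense of Castelnuovo and Mumford. Generators of $H^0(\cF)$ give a surjection $\cO_{\P^N}^{\,l}\to\cF$. Its kernel is $1$-regular, hence a quotient of a sum of copies of $\cO(-1)$. So the kernel of $\cG^l\to\cF\otimes\cG$ is a quotient of a sum of copies of $\cG(-1)$, and its $H^1$ vanishes.

For (ii), let $\cK$ be the kernel of $\cO_X^l\to\cJ(m)$, and choose $n'$ with $\cK(n')$ globally generated. The kernel of $\cI(n)^l\to\cJ\cI(n+m)$ contains the image of $\cK\otimes\cI(n)$, with quotient of finite support. By Claim 6 its $H^1$ vanishes for $n\ge n_0+n'$.

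\smallskip

We will apply (i) to subsheaves of $\R(X)$ which are invertible outside a finite set. For these, $\cF\otimes\cG\to\cF\cG$ has kernel of finite support, so (i) also holds with $\cF\cG$ in place of $\cF\otimes\cG$.

Fix $n>\max(n_0,0)$ so large that (ii) holds, from $n$ on, for each tuple $a^{(j)}$ and for generators of each $\m_b$ with $b$ special. For the other $b$, (ii) with $\cJ=\m_b\cO_X$ is trivial, since $\m_bA_b$ is principal or $X_b$ is affine. Define
\[
q_0=(x_0^2+\dots+x_N^2)^n,\qquad h=q_0q_1\cdots q_r,\qquad d=n+d_1+\dots+d_r .
\]
These do not depend on $f$. In case (b), $h$ is a positive definite form.

Let $s_1,\dots,s_l$ generate the $A$-module $H^0(X,\cI(n))$. Let the $m_\alpha$ be all products $s_i\,a^{(1)}_{k_1}\cdots a^{(r)}_{k_r}$. By a \textbf{Gram matrix} we mean a symmetric matrix $G$ with $hf=\sum G_{\alpha\beta}m_\alpha m_\beta$. Claims 6 and 7(i), applied at every closed point, show that the section $q_0f$ of $\cI^2(2n)$ is an $A$-linear combination of the $s_is_j$. So there is a Gram matrix $G^0$ over $A$.

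\smallskip

\textbf{Claim 8.} \emph{For each $b\in I$ there is a Gram matrix over $A_b$ which is positive definite at $b$.}

The functions $s_i^2/(q_0f)$ are locally bounded on the compact set $X(\R)$. So for small $\epsilon>0$ the function
\[
f'=q_0f-\epsilon\sum s_i^2
\]
satisfies $\frac12q_0f\le f'\le q_0f$. It is thus a non-zero sum of squares in $\R(X)$. Let $\cM',\lambda',\iota'$ be given by Claim 5 for $f'$. Since $f'$ is a section of $\cL_f^2(2n)$, we have $\cL_{f'}\subseteq\cL_f(n)$. Together with (\ref{cs}) for $f'$, this gives $\lambda'(\cM')\subseteq\cI(n)$.

Let $(a_k)$, of degree $m$, be one of our tuples which is adapted to $b$, and put $q=\sum a_k^2$. We work on $X_b$, and write $\cF=\cI(n+m)$ and $\cN=\cN_b$. By Claim 7(ii), the products $a_ks_i$ generate $H^0(\cF)$. Denote them by $p_\mu$.

The restriction of $\iota'$ to $E_b$ is a psd tensor. So on $E_b$ we have $q\iota'=\sum\tau_j\otimes\tau_j$ with $\tau_j\in H^0(E_b,\cM'(m))$. The images $\lambda'(\tau_j)$ are sections of $\cF/\cN\cF$. By Claim 6 they lift to sections $r_j\in H^0(\cF)$. Applying $\lambda'\otimes\lambda'$ gives $qf'-\sum r_j^2\in H^0(\cN\cF^2)$. Therefore
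\[
qq_0f=\epsilon\sum p_\mu^2+\sum r_j^2+e_1,\qquad e_1\in H^0(\cN\cF^2).
\]

Put $\delta=\epsilon/k_b$. Suppose that $e_k\in H^0(\cN^k\cF^2)$, where $1\le k\le k_b$. By Claims 6 and 7(i) we can write $e_k=2\sum p_\mu u_\mu$ with $u_\mu\in H^0(\cN^k\cF)$. If $k<k_b$, use the identity
\[
\delta\sum p_\mu^2+e_k=\delta\sum(p_\mu+\delta^{-1}u_\mu)^2+e_{k+1},
\]
where $e_{k+1}=-\delta^{-1}\sum u_\mu^2\in H^0(\cN^{k+1}\cF^2)$. If $k=k_b$, then $u_\mu\in H^0(\m_b\cF)=\m_bH^0(\cF)$ by Claim 7(ii). After $k_b-1$ steps we arrive at
\[
qq_0f=\delta\sum p_\mu^2+\sum y_j^2+\sum c_{\mu\nu}\,p_\mu p_\nu,
\]
with $y_j\in H^0(\cF)$ and $c_{\mu\nu}\in\m_bA_b$. Each $y_j$ is an $A_b$-linear combination of the $p_\mu$. So the right-hand side is a quadratic form in the $p_\mu$ whose matrix is positive definite at $b$. Multiplying by the remaining factors $q_j$ replaces this matrix by a direct sum of copies of itself. This proves the claim.

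\smallskip

It remains to glue. The matrix of Claim 8 has the form $G^0+c^{-1}L$, where $c\in A$, $c(b)\ne0$, and $L$ is a symmetric matrix over $A$ with $\sum L_{\alpha\beta}m_\alpha m_\beta=0$. Then $G^0+c(b)^{-1}L$ is a Gram matrix over $A$ with the same value at $b$. It is positive definite on a neighbourhood of $b$ in $I$.

Finitely many such neighbourhoods cover $I$. Let $G^0+L_j$ be the corresponding matrices, and let $(\psi_j)$ be a continuous partition of unity subordinate to the covering. Then $G^0+\sum\psi_jL_j$ is positive definite on $I$. This remains true when the $\psi_j$ are replaced by sufficiently close approximations from $A$, which exist by the Stone--Weierstrass theorem. The resulting matrix is a Gram matrix over $A$, and Theorem \ref{key} is proved. \qed

\section{Concluding Remarks}

1. Let $K_S$ be Zariski dense in a surface. Theorem \ref{main} and Proposition \ref{no} decide whether $T_S$ has a uniform denominator, except when $T_S$ is not stable and yet all polynomials bounded on $K_S$ are constant. We have not settled this case. For the plane sets covered by \cite[Th.~5.4]{N} it does not arise, since for them the absence of non-constant bounded polynomials implies stability. On the other hand, \cite{MN} contains plane sets on which the growth of a polynomial does not bound its degree, so that the usual proof of stability fails. Does every non-stable finitely generated preordering on a surface have a uniform denominator?

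2. The denominator is independent of $f$, but the degrees of the squares cannot be bounded in terms of $\deg f$ alone. The proof of Proposition \ref{no} shows this whenever $K_S$ is Zariski dense in a surface. In Section \ref{proof}, the growth in degree enters through the final approximation on $I$.

3. Our results do not say when $h=1$ is possible, and they do not decide the particular cases left open in \cite[Section 5]{CKM}. By Corollary \ref{local}, every finitely generated preordering of $\R[[x,y]]$ has a finite invariant, the least order of a uniform denominator. If $-1\notin T$, it is zero exactly when $T$ is saturated. It would be interesting to compute it for the preorderings generated by $x^n-y^2$, $n\ge3$ odd.

\end{document}
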